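\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title[A bounded criterion for jumping numbers]{A bounded criterion for the jumping numbers of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

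\begin{abstract}
Budur and Budur--Saito characterized the jumping numbers of a hyperplane arrangement by the nonvanishing of certain alternating sums over the intersection lattice. Their formulas leave open when these sums vanish. We show that, for a reduced arrangement in $\bC^n$, vanishing always has a cause of size bounded in terms of $n$ alone. We also show that all candidates beyond a combinatorial threshold are jumping numbers, and we find the order of magnitude of their inner multiplicities. For $n=3$ we list the jumping numbers: the answer proposed by Musta\c{t}\u{a} is correct with exactly one exception.
\end{abstract}

\maketitle

\section{Introduction}

The jumping numbers of a divisor $D$ are the values of $c$ at which the multiplier ideal $\cJ(cD)$ changes. For hyperplane arrangements, M. Musta\c{t}\u{a} \cite{Mu} computed the multiplier ideals, and so obtained a finite list of candidates in $(0,1)$. M. Saito proved that the intersection lattice decides which candidates occur (see \cite{BS}). The main theorem of N. Budur \cite{Bu2} is a criterion for this: an alternating sum, running over nested sets of flats, must be nonzero in the cohomology ring of a wonderful model. In dimensions $3$ and $4$ the corresponding sums were written out in \cite{BS}, see also \cite{Yo}. These results allow one to test a given arrangement. They do not say which arrangements pass the test, and the test grows with the arrangement.

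In this article we give, for reduced arrangements in every dimension, a criterion made of tests whose size is bounded in terms of the dimension. We also determine a range in which no candidate fails, and we settle dimension $3$ completely.

Let $D$ be an effective divisor of degree $d$ on $V=\bC^n$, supported on a central hyperplane arrangement. Let $\cA\subset V^*$ consist of one equation for each hyperplane. We always assume that $D$ is essential, that is, $\cA$ spans $V^*$. A {\it flat} is a subspace $G\subset V^*$ spanned by elements of $\cA$. Write $G^\perp\subset V$ for its zero locus, and set $r(G)=\dim G$ and $s(G)=\mult_{G^\perp}D$. For a polynomial $P$, let $\ord_GP$ be its order along $G^\perp$. For $c=k/d$ with $k\in\{1,\ldots,d\}$, consider the condition
\begin{equation}\label{eq. cond}
\ord_G P\ \ge\ c\,s(G)-r(G).
\end{equation}
Let $n_c(D)$ be the dimension of the space of forms $P$ of degree $k-n$ which satisfy (\ref{eq. cond}) for all flats $G$. Set $n_c(D)=0$ if $cd\notin\bZ$. This is the inner jumping multiplicity of $c$ at the origin. A number $c\in(0,1)$ is a jumping number of $D$ if and only if $n_c(D_G)\ne0$ for some flat $G\neq 0$, where $D_G$ is the arrangement in $V/G^\perp$ given by $\cA\cap G$ (see section \ref{sec. review}). So the problem is to decide when $n_c(D)\ne0$.

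\begin{df}
A {\it family} is a possibly empty set $\cF=\{F_1,\ldots,F_t\}$ of flats with $r(F_j)\ge2$. Set $\dim\cF=\sum_j(r(F_j)-1)$, and let $u(\cF)$ be the number of elements of $\cA$ lying in no $F_j$. Define
$$u_i=u_i(D)=\min\{\,u(\cF)\ |\ \dim\cF\le i\,\}.$$
The family $\cF$ is {\it admissible} if, for every set $S$ of at least two indices,
$$r\Big(\sum_{j\in S}F_j\Big)-1>\sum_{j\in S}(r(F_j)-1).$$
\end{df}

For $D$ reduced, $d=u_0\ge u_1\ge\ldots\ge u_{n-1}=0$. These numbers come from the work of B. Lund \cite{Lu} in incidence geometry.

\begin{df}
For a family $\cF$ and a general point $x\in V$, set
$$\Lambda=\Lambda(x)=\bigcap_j\,(\bC x+F_j^\perp).$$
Let $D_\cF$ be the restriction of $D$ to $\Lambda$. If $\cF$ is empty, then $D_\cF=D$.
\end{df}

All the hyperplanes from one $F_j$ restrict to a single multiple hyperplane of $\Lambda$. For admissible $\cF$, the combinatorics of $D_\cF$ is determined by that of $D$.

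\begin{thm}\label{thm. criterion}
For every $n\ge2$ there is an integer $K=K(n)$ with the following property. Let $D$ be a reduced arrangement of degree $d$ in $\bC^n$, and let $c=k/d\in(0,1]$. The following are equivalent:

(a) $n_c(D)\ne0$;

(b) $n_c(D_\cF)\ne0$ for every admissible family $\cF$ with $c\,u(\cF)\le K$;

(c) for every set of at most $n+\binom{K+2n}{n}$ flats, some nonzero form of degree $k-n$ satisfies (\ref{eq. cond}) for the flats in this set.
\end{thm}

Each arrangement $D_\cF$ in (b) has at most $n+K/c$ distinct hyperplanes. After removal of fixed factors, the test $n_c(D_\cF)\neq 0$ concerns forms of degree at most $K+n$, however large $k$ and $d$ are. The assumption that $D$ is reduced cannot be dropped, by Example (c) of section \ref{sec. examples}.

When the hyperplanes are not concentrated in a family of dimension $n-2$, there is nothing to test, and we can say more.

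\begin{thm}\label{thm. size}
For every $n\ge2$ there are constants $K_1,\gamma>0$ such that, for $D$ and $c$ as in Theorem \ref{thm. criterion} with $c\,u_{n-2}\ge K_1$,
$$\gamma\, c^{n-1}u_0u_1\cdots u_{n-2}\ \le\ n_c(D)\ \le\ 2\,c^{n-1}u_0u_1\cdots u_{n-2}.$$
In particular, every $k/d$ in $[K_1/u_{n-2},1]$ is a jumping number of $D$.
\end{thm}

The threshold $K_1/u_{n-2}$ is optimal up to the constant, by Example (a). If, for instance, no line of $\bC^n$ lies on more than $d/n$ hyperplanes, then $u_{n-2}\ge2d/n$, and $k/d$ is a jumping number for all $nK_1/2\le k\le d$.

We do not compute $K(n)$, or list the bounded obstructions, for $n\ge4$. For $n=3$, Musta\c{t}\u{a} asked whether a point of too large multiplicity is the only obstruction (\cite{Mu}-Question 2.7). Budur and Saito gave a counterexample with $k=5$ (\cite{BS}-Example 3.6). We show that there is no other. Call {\it non-Fano} the arrangement given, in some coordinates, by the seven factors of $xy(x-y)\prod(z\pm x\pm y)$.

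\begin{thm}\label{thm. lines}
Let $D$ be a reduced arrangement in $\bC^3$, viewed as $d$ lines in $\bP^2$ with points of multiplicities $m_p$. Let $m=\max m_p$. For $1\le k\le d$, we have $n_{k/d}(D)\ne0$ if and only if $k\ge3$ and $k(d-m)\ge d$, except that $n_{5/7}(D)=0$ for the non-Fano arrangement. Hence the jumping numbers of $D$ in $(0,1)$ are
$$\frac{j}{m_p}\ \ \ (2\le j<m_p)\qquad\text{and}\qquad\frac kd\ \ \ \Big(\max\Big\{3,\frac d{d-m}\Big\}\le k<d\Big),$$
with $5/7$ omitted if $D$ is non-Fano.
\end{thm}

Theorems \ref{thm. criterion} and \ref{thm. size} are not obtained by estimating the alternating sums. Let $f$ be an equation of $D$. We reduce modulo a large prime $p$ and produce elements of the multiplier ideal from derivatives of multiples of $f^{\lfloor pc\rfloor}$. Each vertex of small multiplicity contributes independently, and Lund's theorem provides enough such vertices.

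In section 2 we recall what is needed about multiplier ideals and about flats. Section 3 contains the argument in characteristic $p$ and the proof of Theorem \ref{thm. size}. Theorem \ref{thm. criterion} is proved in section 4, and Theorem \ref{thm. lines} in section 5. We end with examples.

\section{Review of multiplier ideals, incidence geometry}\label{sec. review}

\noindent{\bf Multiplier ideals.} We refer to \cite{La}-Chapter 9 for the definitions. By \cite{Mu}, and by \cite{Te} in the non-reduced case, $\cJ((c-\epsilon)D)$ for $0<\epsilon\ll1$ consists of the polynomials satisfying (\ref{eq. cond}) for all flats.

\begin{thm}\label{thm. BS} (\cite{BS}-Proposition 1 and Theorem 5, \cite{Bu1}.) For $c\in(0,1]$, the number $n_c(D)$ is the inner jumping multiplicity of $c$ at the origin, and also the multiplicity of $c$ in the Hodge spectrum. A number $c\in(0,1)$ is a jumping number of $D$ if and only if $n_c(D_G)\ne0$ for some flat $G\ne0$.
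\end{thm}

The next statement, which goes back to Skoda and Waldschmidt, is a standard consequence of Nadel vanishing.

\begin{thm}\label{thm. SW} (\cite{La}-Section 10.1.) Let $\Delta$ be an effective $\bQ$-divisor of degree $e$ on $\bP^N$, and let $\eta>0$. Any finite set of points at which $\Delta$ has multiplicity at least $\eta$ lies on a hypersurface of degree at most $Ne/\eta$.
\end{thm}

\noindent{\bf Incidence geometry.} An {\it edge} of an arrangement in $\bP^N$ is an intersection of its hyperplanes, and a {\it vertex} is an edge of dimension $0$. We state Lund's theorem in dual form. In his notation $u_i=d-g_i$. He allows arbitrary subspaces of dimension at least $2$ in place of flats, which gives the same minimum.

\begin{thm}\label{thm. Lund} (\cite{Lu}-Theorem 2 and the main theorem of Section 6.) For every $N\ge1$ there are constants $M_0,\gamma_0>0$ with the following property. Let $D$ be a reduced arrangement in $\bP^N_\bC$ with $u_{N-1}\ge M_0$. Then $D$ has at most $M_0u_0\cdots u_{N-1}$ vertices and at most $M_0u_0\cdots u_{N-2}$ edges of dimension $1$. At least $\gamma_0u_0\cdots u_{N-1}$ of its vertices have multiplicity at most $M_0$.
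\end{thm}

If a family is not admissible, we can replace some of its members by their sum without increasing $\dim\cF$ or $u(\cF)$. So each $u_i$ is attained by an admissible family. The members of an admissible family meet pairwise in $0$. The next lemma is a form of Lov\'asz's theorem on Dilworth truncations \cite{Lo}. We include a proof.

\begin{lem}\label{lem. Lovasz}
Let $\cF$ be admissible. Then $\codim\Lambda=\dim\cF$, and the restrictions $F_j|_\Lambda$ are pairwise distinct one-dimensional subspaces of $\Lambda^*$.
\end{lem}

\begin{proof}
Clearly each $F_j|_\Lambda$ is one-dimensional and $\codim\Lambda\le\dim\cF$. We first prove equality for any family for which the $F_j|_\Lambda$ are distinct. Let $R$ be the space of $\kappa\in\bigoplus F_j$ with $\sum\kappa_j=0$, and define $\phi_x:R\to\bC^t$ by $\phi_x(\kappa)=(\kappa_j(x))_j$. We must show that $\ker\phi_x=0$.

Since $\phi_x$ is linear in $x$ and has maximal rank at the general point $x$, we have $\phi_y(\ker\phi_x)\subset\operatorname{im}\phi_x$ for all $y\in V$. Take a general $z\in\Lambda$ and write $z\equiv\lambda_jx$ modulo $F_j^\perp$. The $\lambda_j$ are distinct. The vector $(\lambda_j)$ annihilates $\operatorname{im}\phi_x$, because $\sum\lambda_j\kappa_j(x)=\sum\kappa_j(z)=0$. So if $\kappa\in\ker\phi_x$, then $\sum\lambda_j\kappa_j=0$, that is, $(\lambda_j\kappa_j)_j\in\ker\phi_x$. Iterating, $\sum\lambda_j^i\kappa_j=0$ for all $i\ge0$, and $\kappa=0$.

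If two members have the same restriction, replacing them by their sum does not change $\Lambda$. Repeating this, we reach a family of dimension $\codim\Lambda\le\dim\cF$. For admissible $\cF$ this means that no replacement was made.
\end{proof}

Thus, for admissible $\cF$, the rational map $V\dashrightarrow\prod_j\bP(V/F_j^\perp)$ is dominant and $\Lambda$ is the closure of a general fiber. In other words, $\Lambda$ is cut out by $r(F_j)-1$ general elements of each $F_j$. This is why $D_\cF$ is combinatorially determined.

\section{Uniform bounds for sections of multiplier ideals}

\noindent{\bf Derivatives in characteristic $p$.} Let $\bF$ be a field of characteristic $p$ and write $\bF[\partial]=\bF[\partial_1,\ldots,\partial_N]$. For $g\in\bF[z_1,\ldots,z_N]$ set
$$\tau(g)=\dim_\bF\bF[\partial]\,g.$$
This dimension is a familiar measure in algebraic complexity \cite{NW}. The link between derivatives and Frobenius powers of ideals which we use below comes from \cite{ABL}, \cite{BMS}.

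The number $\tau(g)$ is unchanged by linear changes of coordinates. It is multiplicative for polynomials in disjoint sets of variables, and $\tau(z_1^a)$ is one more than the residue of $a$ modulo $p$. For a linear form $\ell$, the Leibniz rule gives $\tau(\ell g)\le2\tau(g)$. Finally, $\tau(g)\ge\tau(g')$ if $g'$ is the initial form of $g$ for some weights on the variables. Indeed, for weighted homogeneous $A\in\bF[\partial]$, the polynomial $Ag'$ is either $0$ or the initial form of $Ag$.

\begin{lem}\label{lem. nonresonant}
For every $M$ there is $\gamma>0$ such that the following holds for $p\gg0$. Let $\ell_1,\ldots,\ell_m$, with $m\le M$, be nonzero linear forms spanning a space of dimension $N$, repetitions allowed. Let $a\in\bN$. Suppose that for each subspace $F\ne0$ spanned by some of the $\ell_i$, the residue of $a\cdot|\{i\,|\,\ell_i\in F\}|$ modulo $p$ lies in $[\frac p{2M},p-\frac p{2M}]$. Then $g=\prod\ell_i^a$ satisfies $\tau(g)\ge\gamma p^N$.
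\end{lem}

\begin{proof}
Put $h=M^2$. For $b\in\bN^m$ consider the rational function $g_b=\prod\ell_i^{a+h-b_i}$. Let $E$ be the sum of the spaces $\bF[\partial]g_b$ with $|b|\le h$. Each of these $g_b$ is $g$ times at most $Mh$ linear forms, so
$$\dim E\le(h+1)^M2^{Mh}\tau(g).$$
We claim that $g_b\in E$ whenever $|b|\le p/(4M)$. The $g_b$ with $b$ supported on a fixed basis are linearly independent. So the claim gives $\dim E\ge(p/4M)^N/N!$, and the lemma follows.

We use induction on $\sum b_i^2$, and may assume $|b|>h$. Then some $b_i$ exceeds $M$, so some $\nu\in\{1,\ldots,M\}$ differs from all the $b_i$. Let $F$ be the span of the $\ell_i$ with $b_i>\nu$, and choose among these a basis $(\ell_j)_{j\in I}$ of $F$. Take constant vector fields $\xi_j$ with $\xi_j(\ell_{j'})=\delta_{jj'}$ for $j,j'\in I$. Writing $e_i$ for the unit vectors, we have
\begin{align*}
\sum_{j\in I}\xi_j(g_{b-e_j})=\ &\Big(|I|+\sum_{\ell_i\in F}(a+h-b_i)\Big)g_b\\
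&+\sum_{j\in I}\sum_{\ell_i\notin F}(a+h-b_i)\,\xi_j(\ell_i)\,g_{b-e_j+e_i}.
\end{align*}
By the hypothesis, the coefficient of $g_b$ is nonzero in $\bF$ for $p\gg0$. If $\ell_i\notin F$ and $j\in I$, then $b_i\le b_j-2$. So induction applies to all the other terms.
\end{proof}

\begin{lem}\label{lem. local}
For every $M$ there is $\gamma>0$ with the following property. Let $c\in[\frac1{4M},1)$ be irrational, let $p$ be large in terms of $c$ and $M$, and put $a=\lfloor pc\rfloor$. Let $f$ be a product of $m\le M$ pairwise non-proportional linear forms spanning a space of dimension $N$. Then $\tau(f^a)\ge\gamma p^N$.
\end{lem}

\begin{proof}
Put $\eta=1/(4M^2)$ and write $\{\cdot\}$ for the fractional part. For $1\le j\le M$, the residue of $aj$ modulo $p$ is $p\{jc\}+O(M)$.

Suppose that $\{jc\}\ge\eta$ for all $1\le j\le M$. Take $N$ of the forms as coordinates. A leading monomial of $f^a$ is then $\prod z_i^{aj_i}$ with $1\le j_i\le M$, so $\tau(f^a)\ge(\eta p/2)^N$.

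Otherwise let $q\le M$ be minimal with $\{qc\}<\eta$. Then $q\ge2$, and $c$ exceeds by less than $\eta/q$ a fraction in lowest terms with denominator $q$. Hence
\begin{equation}\label{eq. frac}
\frac1M\le\{jc\}\le1-\frac3{4M}\qquad\text{if }1\le j\le M\text{ and }q\nmid j.
\end{equation}
We use induction on $N$, the case $N=0$ being trivial. One of $m$, $m-1$ is not divisible by $q$. So there is a maximal flat $F$, possibly $0$, with $q\nmid m-s(F)$, and it has $r(F)<N$. The initial form of $f$ along $F^\perp$ is $f_1f_2$. Here $f_1$ is the product of the forms in $F$, and $f_2$ is the product of the other forms restricted to $F^\perp$. The number of factors of $f_2$ in a nonzero flat of $f_2$ is $s(G)-s(F)$ for a flat $G\supsetneq F$. By maximality, this is congruent to $m-s(F)\not\equiv0$ modulo $q$. By (\ref{eq. frac}), Lemma \ref{lem. nonresonant} applies to $f_2^a$. Induction applies to $f_1^a$, and $\tau(f^a)\ge\tau(f_1^a)\tau(f_2^a)$.
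\end{proof}

The next lemma shows that the contributions of different points add up.

\begin{lem}\label{lem. glue}
Let $g\ne0$ be a polynomial and $X\subset\bF^N$ a finite set. For $x\in X$, let $g_x$ be the lowest homogeneous part of $g$ at $x$. Let $Q_x$ be a polynomial equal to $1$ at $x$ and to $0$ on $X-\{x\}$. Then
$$\dim\sum_{x\in X}\bF[\partial](Q_xg)\ \ge\ \sum_{x\in X}\tau(g_x).$$
\end{lem}

\begin{proof}
Let $E_x\subset\bF[\partial]$ be a graded complement of the annihilator of $g_x$. Take $A_x\in E_x$, not all zero, and choose $x$ such that $e=\deg A_x$ is maximal. At $x$, the polynomial $A_x(Q_xg)$ has order exactly $\deg g_x-e$, while $A_y(Q_yg)$ has larger order for $y\ne x$. So $\sum_yA_y(Q_yg)\ne0$.
\end{proof}

\noindent{\bf Upper bound.} We return to characteristic $0$. Let $D$ be a reduced arrangement of degree $d$ in $\bP^N=\bP(V)$, and let $0<c\le1$. Denote by $H_e(D)$ the space of forms of degree $e$ satisfying (\ref{eq. cond}) for all flats $G\ne V^*$.

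\begin{lem}\label{lem. upper}
Let $C\ge0$, $e\le cd+C$, and $C'=C+2N+1$. Then
\begin{align*}
\dim H_e(D)&\le\prod_{0\le i\le N-1}(cu_i+C'),\\
\dim H_e(D)-\dim H_{e-1}(D)&\le\prod_{0\le i\le N-2}(cu_i+C').
\end{align*}
\end{lem}

\begin{proof}
Take a general flag $V_0\subset\ldots\subset V_N=V$ with $\dim V_i=i+1$. For $0\ne P\in H_e(D)$, let $\nu_{N-1}$ be the order of $P$ along $V_{N-1}$. Divide $P$ by this power of the equation of $V_{N-1}$, restrict to $V_{N-1}$, and continue. The resulting vector $(\nu_{N-1},\ldots,\nu_0)$ takes exactly $\dim H_e(D)$ values. Of these, $\dim H_{e-1}(D)$ have $\nu_{N-1}>0$. So it is enough to show that $\nu_i\le cu_i+C+2N$.

Choose an admissible $\cF$ with $\dim\cF\le i$ and $u(\cF)=u_i$. Let $P'$ be the form on $V_{i+1}$ obtained after the division which defines $\nu_i$. It has degree at most $e-\nu_i$. For $F\in\cF$ we have $r(F)\le i+1$, so $F^\perp\cap V_{l+1}\not\subset V_l$ for $l\ge i$. Hence $P'$ has order at least $\ord_FP$ along $F^\perp\cap V_{i+1}$. By Lemma \ref{lem. Lovasz}, a general $x\in V_{i+1}$ lies on a plane in $\Lambda(x)\cap V_{i+1}$ which meets the spaces $F^\perp$ in distinct lines. Restricting $P'$ to this plane gives
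$$e-\nu_i\ \ge\ \sum_{F\in\cF}\ord_FP\ \ge\ c(d-u_i)-2N.\qedhere$$
\end{proof}

\noindent{\bf Lower bound.} For the next section we need to allow a product of projective spaces, and an extra divisor of bounded degree. Let $D_j$ be a reduced arrangement of degree $d_j$ in $B_j=\bP^{N_j}$, where $N_j\ge1$ and $N=\sum_jN_j<n$. Let $D_B$ be the sum of the pullbacks of the $D_j$ to $B=\prod B_j$. Put
$$U=\prod_j\ \prod_{0\le i<N_j}u_i(D_j).$$

\begin{prop}\label{prop. lower}
For every $n$ there is $\gamma>0$, and for every $n$ and $C\ge1$ there is $T'$, such that the following holds. Let $c\in(0,1]$ be rational, with $c\,u_{N_j-1}(D_j)\ge T'$ for all $j$. Let $\Delta$ be an effective $\bQ$-divisor on $B$, of degree at most $C$ in each factor, whose nonzero coefficients are at least $c^n$. Put $\Theta=cD_B+\Delta$. Fix integers $e_j\ge cd_j-C$ and finitely many irreducible subvarieties $Z\subset B$. Then the forms $P$ of multidegree $(e_j)$ with
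$$\ord_ZP\ge\mult_Z\Theta-\codim Z\qquad\text{for all these }Z$$
make up a space of dimension at least $\gamma c^NU$.
\end{prop}

\begin{proof}
We may assume that $e_j=\lceil cd_j-C\rceil$, and that the preimages of all edges of the $D_j$ are among the $Z$. Remove a general hyperplane from each $B_j$, leaving $\bA^N$. Let $\fa$ be the ideal of the polynomials on $\bA^N$ which satisfy the stated conditions. Write $\fa_{\le e}$ for its part of multidegree at most $e=(e_j)$. We must bound $\dim\fa_{\le e}$ from below. In what follows $M,\gamma_1,\gamma_2$ depend only on $n$, and $C_1,C_2,C_3$ only on $n$ and $C$.

\medskip\noindent{\it Step 1: choice of points.} By Theorem \ref{thm. Lund}, the arrangement $D_B$ has at least $\gamma_1U$ vertices of multiplicity at most $M$. Put $\eta=(2M)^{-n}$. By Theorem \ref{thm. SW}, those among them with $\mult_x\Delta\ge\eta$ lie on a hypersurface $Y\subset\bA^N$ of degree at most $C_1$.

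Let $x\in Y$ be such a vertex. Choose $N$ independent hyperplanes through $x$, a minimal subset $I$ of them whose intersection lies in $Y$, and $H\in I$. Let $L$ be the line cut out by the $N-1$ chosen hyperplanes other than $H$. Let $W\supset L$ be the intersection of the members of $I-\{H\}$. Given $L$, there are at most $2^M$ choices for $W$. Since $W\not\subset Y$, the space $W\cap H$ is one of at most $C_1$ components of $W\cap Y$. Also $x=L\cap(W\cap H)$. The line $L$ is the product of a one-dimensional edge in one factor and of vertices in the others. So by Theorem \ref{thm. Lund} there are at most $C_2U/T'$ such $x$.

For $T'$ large, we are left with a set $X$ of at least $\gamma_1U/2$ vertices $x$ with $\mult_xD_B\le M$ and $\mult_x\Delta<\eta$.

\medskip\noindent{\it Step 2: reduction modulo $p$.} Put $e_j^+=\lceil cd_j+C+1\rceil$. Choose an irrational $c'\in(c/2,c)$ so close to $c$ that $\mult_Z(c'D_B+\Delta)>\lceil\mult_Z\Theta\rceil-1$ for all $Z$. Spread out the data over a finitely generated ring and specialize to an algebraically closed field $\bF$ of large characteristic $p$. We can do this so that the $Z$ stay integral of the same codimension, the points of $X$ stay distinct, and the intersection lattice, the relevant multiplicities, and $\dim\fa_{\le e^+}$ are unchanged. In this step $\fa$ denotes the ideal over $\bF$ defined by the same conditions.

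Let $f$ be an equation of $D_B$ and $a=\lfloor pc'\rfloor$. Let $g$ be the product of $f^a$ and an equation of $\lfloor p\Delta\rfloor$. Consider $Z$ of codimension $\rho$ with $m=\lceil\mult_Z\Theta\rceil-\rho>0$. For $p\gg0$ we have $\ord_Zg\ge p(m+\rho-1)$. In a regular local ring of dimension $\rho$ one has $\fm^{p(m+\rho-1)}\subset(\fm^m)^{[p]}$. Frobenius is flat, so it commutes with finite intersections of ideals and takes primary ideals to primary ideals. Therefore
$$g\in\fa^{[p]}=\bigoplus_{0\le\alpha_i<p}z^\alpha\cdot\{h^p\ |\ h\in\fa\}.$$
This ideal is stable under $\bF[\partial]$. Choose the $Q_x$ of Lemma \ref{lem. glue} of degree less than $|X|$, and take $p>|X|$. Then all derivatives of the $Q_xg$ lie in $\fa^{[p]}$ and have multidegree at most $pe^+$. Hence
$$p^N\dim\fa_{\le e^+}\ \ge\ \sum_{x\in X}\tau(g_x).$$

We claim that $\tau(g_x)\ge\gamma_2(cp)^N$. If $c\ge1/(2M)$, the nonzero coefficients of $\Delta$ are at least $\eta$. Then $x$ is not on $\Delta$, and Lemma \ref{lem. local} applies. If $c<1/(2M)$, then $\deg g_x<p$, and $g_x$ is divisible by $(z_1\cdots z_N)^a$ in suitable coordinates. A leading monomial then gives $\tau(g_x)\ge(a+1)^N$. This proves the claim, and so, also over $\bC$,
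$$\dim\fa_{\le e^+}\ \ge\ \tfrac12\gamma_1\gamma_2\,c^NU.$$

\medskip\noindent{\it Step 3: lowering the degree.} After dehomogenizing, $\fa_{\le e^+}$ is a subspace of $\bigotimes_jH_{e_j^+}(D_j)$, and $\fa_{\le e}$ is its intersection with $\bigotimes_jH_{e_j}(D_j)$. By Lemma \ref{lem. upper}, the second tensor product has codimension at most $C_3c^NU/T'$ in the first. For $T'$ large, we can take $\gamma=\gamma_1\gamma_2/4$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm. size}.} We have $n_c(D)=\dim H_{k-n}(D)$. The lower bound is Proposition \ref{prop. lower} with one factor, $\Delta=0$, $C=n$, and the edges as the $Z$. The upper bound follows from Lemma \ref{lem. upper} if $K_1$ is large, since $cu_i\ge K_1$ for all $i\le n-2$. \hfill$\Box$

\section{Restriction to general fibers}

In this section $D$ is reduced, $c=k/d$, and $\cF=\{F_1,\ldots,F_t\}$ is admissible. Put
$$N_j=r(F_j)-1,\quad w_j=c\,s(F_j),\quad B_j=\bP(V/F_j^\perp),\quad B=\prod B_j.$$
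Let $D_j$ be the arrangement $D_{F_j}$ in $B_j$, and let $\cA_0$ be the set of the forms of $\cA$ lying in no $F_j$. For $b\in B$, let $\Lambda_b$ be the space of the vectors whose image in each $V/F_j^\perp$ lies on the line $b_j$. For general $b$ this is $\Lambda$, of dimension $q=n-\sum N_j$. Fix nonzero $y_j\in F_j$. By Lemma \ref{lem. Lovasz}, the $y_j|_\Lambda$ are pairwise non-proportional.

\medskip
\noindent{\bf Horizontal flats.} For a flat $G$, set $S(G)=\{j\,|\,F_j\subset G\}$. For a set $S$ of indices, put $B^S=\prod_{j\notin S}B_j$. There is a natural map
$$\pi_G:G^\perp\dashrightarrow B^{S(G)},$$
whose domain we take to be the complement of the $F_j^\perp$ with $j\notin S(G)$. Call $G$ {\it horizontal} if $\pi_G$ is dominant. Write $\bar G=G|_\Lambda$. This is a flat of $D_\cF$ with $s(\bar G)\ge s(G)$.

\begin{lem}\label{lem. horizontal}
(a) Let $G$ be horizontal, let $P$ be a polynomial on $V$, and let $\Lambda$ be general. Then $y_j|_\Lambda\in\bar G$ if and only if $j\in S(G)$. Moreover
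$$r(G)=r(\bar G)+\sum_{j\in S(G)}N_j,\qquad\ord_GP=\ord_{\bar G}(P|_\Lambda).$$

(b) Every flat of $D_\cF$ equals $\bar G$ for a horizontal flat $G$ with $s(G)=s(\bar G)$.
\end{lem}

\begin{proof}
For general $b$, the fiber of $\pi_G$ over the image of $b$ is the open subset of $G^\perp\cap\Lambda_b$ where $y_j\ne0$ for all $j\notin S(G)$. So $G$ is horizontal if and only if no such $y_j$ restricts into $\bar G$. In that case, counting dimensions gives the formula for $r(G)$. For (b), take for $G$ the span of the elements of $\cA$ which restrict into the given flat. It contains $F_j$ whenever $y_j|_\Lambda\in\bar G$.

It remains to show that $\ord_GP\ge m:=\ord_{\bar G}(P|_\Lambda)$, the other inequality being clear. Over a dense open subset of $B$, the $\Lambda_b$ form a vector bundle, $G$ generates the ideal of a subbundle, and $P$ lies in the $m$-th power of this ideal. Take general $x_0\in G^\perp$ and $v\in V$. As $\epsilon\to0$, the image of $x_0+\epsilon v$ in $B$ tends to a point whose components are given by $v$ for $j\in S(G)$, and by $x_0$ otherwise. This is a general point of $B$, since $G$ is horizontal. So the arc lifts to the bundle, and $P(x_0+\epsilon v)$ is divisible by $\epsilon^m$.
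\end{proof}

A form $Q$ of degree $k-q$ on $\Lambda$ which satisfies (\ref{eq. cond}) for the flats $\bC y_j$ of $D_\cF$ can be written as
\begin{equation}\label{eq. Q}
Q=Q_0\prod_jy_j^{\lceil w_j\rceil-1},\qquad\deg Q_0\le c\,u(\cF)+n.
\end{equation}

\noindent{\bf Lifting from the fiber.} The main step in the proof of Theorem \ref{thm. criterion} is the following.

\begin{prop}\label{prop. lift}
For all positive integers $n$ and $T$ there is a positive integer $T'$ such that the following holds. If $c\,u(\cF)\le T$, if $c\,u_{N_j-1}(D_j)\ge T'$ for all $j$, and if $n_c(D_\cF)\ne0$, then $n_c(D)\ne0$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{thm. criterion}.} Put $T_{n-1}=1$ and $T_{i-1}=T_i+T_i'$, where $T_i'$ is given by Proposition \ref{prop. lift} for $T=T_i$. Let $K=T_0$. Clearly (a) implies (c).

Suppose that (b) fails for $\cF$. By (\ref{eq. Q}), the conditions at the $t\le n$ flats $\bC y_j$ leave a space of forms of dimension at most $\binom{K+2n}n$. So at most that many further flats of $D_\cF$ cut it down to $0$, and they can be chosen independently of the general $\Lambda$. Lift all these flats to $D$ by Lemma \ref{lem. horizontal}(b). Suppose that a nonzero form $P$ of degree $k-n$ satisfies (\ref{eq. cond}) for the lifts. By Lemma \ref{lem. horizontal}(a), the restriction of $P\prod y_j^{N_j}$ to a general $\Lambda$ is a nonzero form of degree $k-q$ satisfying (\ref{eq. cond}) for the chosen flats. This is impossible, so (c) fails.

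Assume (b). Let $i$ be minimal with $cu_i\le T_i$. It exists because $u_{n-1}=0$. If $i=0$, then (b) for the empty family gives (a). Otherwise choose an admissible $\cF$ with $\dim\cF\le i$ and $u(\cF)=u_i$. Replacing $F_j$ by a family of dimension at most $N_j-1$ inside $F_j$ shows that $u_{i-1}\le u_i+u_{N_j-1}(D_j)$. Hence $c\,u_{N_j-1}(D_j)>T_{i-1}-T_i=T_i'$, and Proposition \ref{prop. lift} gives (a). \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{prop. lift}.} We may assume $\cF\ne\emptyset$. Here ``bounded'' means bounded in terms of $n$ and $T$. We construct the required form as a product $P_0P_1$, where $P_0$ comes from the fiber and $P_1$ from $B$.

\medskip\noindent{\it Step 1: the form $P_0$.} Complete $y_j$ to a basis $y_j,x_{j1},\ldots,x_{jN_j}$ of $F_j$, and use $b_{jl}=x_{jl}/y_j$ as coordinates on $B$. Choose $z_1,\ldots,z_q\in V^*$ which are coordinates on the general $\Lambda_b$. In these coordinates, the coefficients of the restriction to $\Lambda_b$ of any linear form are rational functions of $b$ of bounded degree.

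Write $Q$ as in (\ref{eq. Q}). The conditions (\ref{eq. cond}) for $D_\cF$ are then linear equations for the boundedly many coefficients of $Q_0$. The entries of these equations can be taken to be polynomials in $b$ of bounded degree. There is a nonzero solution over $\bC(b)$, since $n_c(D_\cF)\ne0$. By Cramer's rule there is one, $Q_0(b,z)$, which is a polynomial in $b$ of degree at most a bounded integer $h$. Then
$$P_0=Q_0(b,z)\prod_jy_j^h$$
is a nonzero form on $V$. Put $e_j=\lceil w_j\rceil-N_j-1-h$. Then $\deg P_0+\sum e_j=k-n$. By Lemma \ref{lem. horizontal}(a), the condition on $Q$ at $\bar R$ gives
\begin{equation}\label{eq. P0}
\ord_RP_0+\sum_{j\in S(R)}e_j\ \ge\ c\,s(R)-r(R)\qquad\text{for horizontal flats }R.
\end{equation}

\medskip\noindent{\it Step 2: the form $P_1$.} Let $S$ be a set of indices, and $I$ a sequence of elements of $\cA_0$ of length $|I|\le n$. Let $R=R_{S,I}$ be the flat spanned by $I$ and by the $F_j$ with $j\in S$. We consider only the pairs with $S(R)=S$. The maps $\pi_R$ belong to finitely many algebraic families depending only on $n$. So, by generic smoothness and noetherian induction, there is an effective divisor $\Delta_{S,I}$ on $B^S$ of bounded degree such that $\pi_R$ is smooth at every point not mapping into $\Delta_{S,I}$. If $\pi_R$ is not dominant, there are no such points. Pull these divisors back to $B$ and set
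$$\Delta=C_0\sum_{S,I}c^{|I|}\Delta_{S,I},\qquad C_0=T+n(n+h+1).$$
Since $c|\cA_0|\le T$, the degree of $\Delta$ is bounded. Its nonzero coefficients are at least $c^n$.

For a flat $G$, let $Z_G\subset B$ be the preimage of the closure of the image of $\pi_G$. For $T'$ large, Proposition \ref{prop. lower} gives a nonzero form $P_1$ of multidegree $(e_j)$ with
$$\ord_{Z_G}P_1\ge\mult_{Z_G}(cD_B+\Delta)-\codim Z_G\qquad\text{for all flats }G.$$
View $P_1$ as a form on $V$. It is nonzero because $V\dashrightarrow B$ is dominant. So $P_0P_1$ is a nonzero form of degree $k-n$.

\medskip\noindent{\it Step 3: verification of (\ref{eq. cond}).} Fix a flat $G$, and put $S=S(G)$, $Z=Z_G$, $\rho=\codim Z$, and $\mu=\mult_Z\Delta$. We have
$$\ord_GP_1\ge\sum_{j\in S}e_j+\ord_ZP_1,\qquad\mult_ZD_B=\sum_{j\notin S}|\cA\cap F_j\cap G|.$$
So it suffices to prove
\begin{equation}\label{eq. goal}
\ord_GP_0+\sum_{j\in S}e_j+\mu\ \ge\ \sum_{j\in S}w_j+c\,|\cA_0\cap G|-r(G)+\rho.
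\end{equation}
This is clear if $\mu\ge C_0$, since $e_j\ge w_j-n-h$. So assume $\mu<C_0$.

Consider the sequences $I$ in $\cA_0\cap G$ in which no term lies in the span of $\sum_{j\in S}F_j$ and the earlier terms. Write $R_I=R_{S,I}\subset G$, so that $S(R_I)=S$. Let $\delta_I$ be $c$ times the number of elements of $\cA_0\cap G$ outside $R_I$. Call $I$ {\it bad} if $Z\subset\Delta_{S,I}$, and {\it good} otherwise. The empty sequence is good, as $\mu<C_0$.

If $I$ is good, then $\pi_{R_I}$ is smooth at the general point of $G^\perp$. So $R_I$ is horizontal and $r(G)-r(R_I)\ge\rho$. Since $\ord_GP_0\ge\ord_{R_I}P_0$, inequality (\ref{eq. P0}) implies (\ref{eq. goal}) as soon as
\begin{equation}\label{eq. delta}
\delta_I\le\mu+(r(G)-r(R_I)-\rho).
\end{equation}

Suppose that (\ref{eq. delta}) fails for all good $I$, and let $\delta$ be the minimum of the $\delta_I$ over these. Then $\mu<\delta\le T$. Put $\beta(I)=\sum c^{|I'|-|I|}$, the sum being over the bad sequences $I'$ which begin with $I$. We show by descending induction on $|I|$ that $\beta(I)\ge\min\{1,\delta\}$. If $I$ is bad, then $\beta(I)\ge1$. If $I$ is good, then $\beta(I)=c\sum_\ell\beta(I,\ell)$, a sum with $\delta_I/c$ terms. When $r(G)-r(R_I)=\rho$, all the sequences $(I,\ell)$ are bad, so $\beta(I)\ge\delta_I\ge\delta$. When $r(G)-r(R_I)>\rho$, we have $\delta_I>1$, and the induction hypothesis applies. Therefore
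$$\mu\ge C_0\,\beta(\emptyset)\ge C_0\min\{1,\delta\}\ge\delta,$$
a contradiction. This proves (\ref{eq. goal}). \hfill$\Box$

\section{Arrangements of lines}

\noindent{\bf Proof of Theorem \ref{thm. lines}.} The list of jumping numbers follows from the first assertion by Theorem \ref{thm. BS}. Put $c=k/d$. For an intersection point $p$, write $cm_p=a_p+\epsilon_p$ with $a_p\in\bZ$ and $0<\epsilon_p\le1$. Call $p$ {\it heavy} if $a_p\ge2$, which forces $m_p\ge3$. We look for a curve of degree $k-3$ with multiplicity at least $a_p-1$ at each heavy point. It is necessary that $k\ge3$ and that $a_p\le k-2$ for all $p$. The last condition says that $k(d-m)\ge d$.

Assume that these conditions hold and that $n_c(D)=0$. Then the expected dimension is not positive:
$$v:=\binom{k-1}2-\sum_{p\text{ heavy}}\binom{a_p}2\le0.$$
(In fact $n_c(D)=v$ by \cite{BS}-Theorem 3.) For a line $L$ of $D$, put $\delta_L=k-3-\sum(a_p-1)$, the sum being over the heavy points of $L$. Summing over $L$ gives
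\begin{equation}\label{eq. RR}
c\sum_L\delta_L+\sum_{p\text{ heavy}}\epsilon_p(a_p-1)=2v-2\le-2.
\end{equation}

\noindent{\bf Negative lines.} Call $L$ {\it negative} if $\delta_L<0$. Such a line has $h\ge2$ heavy points. From $\sum_{p\in L}c(m_p-1)=k-c$ we get
$$\delta_L+2=(h-1)(1-c)+\sum_{p\in L\text{ heavy}}\epsilon_p+\sum_{p\in L\text{ not heavy}}c(m_p-1).$$
The right side is positive, so $\delta_L=-1$. A point which is not heavy would make the right side larger than $1$. So $L$ has exactly $h$ intersection points, and
\begin{equation}\label{eq. line}
(h-1)(1-c)+\sum_{p\in L}\epsilon_p=1.
\end{equation}
The number $\epsilon_p+(1-c)m_p=m_p-a_p$ is a positive integer, while $\epsilon_p+(1-c)(h-1)<1$. Hence $m_p\ge h$ for $p\in L$. On the other hand $m_p\le h$ for $p\notin L$, since the lines through $p$ meet $L$ in distinct points.

By (\ref{eq. RR}) there are at least three negative lines. By the two bounds on $m_p$, they all have the same number $h=q+1$ of points. Also, a point lying on some but not all of them has multiplicity $q+1$. Thus $q\ge2$.

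Choose coordinates in which two negative lines are $x=0$ and $y=0$, meeting at $O$. The lines of $D$ not through $O$ are then all the $q^2$ lines joining their remaining points:
$$z=\alpha x+\beta y,\qquad(\alpha,\beta)\in A\times B,\quad|A|=|B|=q.$$
A line $y=\lambda x$ with $\lambda\ne0$ meets these in $|A+\lambda B|\ge2q-1>q$ points. So every other negative line is given by some $(\alpha_0,\beta_0)\in A\times B$.

In particular, three negative lines form a triangle. All the $3q$ points on it have multiplicity $q+1$, no point has larger multiplicity, and $d=q^2+q+1$. Let $\epsilon$ be the common value of $\epsilon_p$ on the triangle. By (\ref{eq. line}), $q(1-c)+(q+1)\epsilon=1$. The positive integer $\epsilon+(q+1)(1-c)$ is then less than $2$, so it equals $1$. It follows that $\epsilon=1/d$, that $k=q^2+1$, and that $a_p=q$ on the triangle.

\medskip
\noindent{\bf The case $q\ge3$.} Let $(\alpha_0,\beta_0)$ be a negative line. Let $A'$ and $B'$ be the sets of nonzero elements of $A-\alpha_0$ and $B-\beta_0$. The line has $q-1$ points with $xy\ne0$, so there are only $q-1$ ratios $\alpha/\beta$ with $\alpha\in A'$ and $\beta\in B'$. Thus the set $A'/\beta$ does not depend on $\beta\in B'$. So $A'$ is stable under multiplication by a number other than $1$, and its sum is $0$. Hence $\alpha_0$ is the mean of $A$, and likewise $\beta_0$ is the mean of $B$. So there are exactly three negative lines. The left side of (\ref{eq. RR}) is then at least $-3+3q(q-1)/d>-2$, a contradiction.

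\medskip
\noindent{\bf The case $q=2$.} Now $d=7$ and $k=5$, and $v\le0$ means that there are at least six triple points. We can take $A=B=\{\pm1\}$, and the seventh line passes through $O$. There are five triple points on $xy=0$. A sixth must be one of $(1:\pm1:0)$, so the seventh line is $x=\pm y$, and $D$ is non-Fano.

Conversely, a conic through the six triple points of the non-Fano arrangement would contain the lines $x=0$ and $y=0$, and also the point $(1:1:0)$. There is no such conic, so $n_{5/7}(D)=0$. \hfill$\Box$

\medskip
In particular, the least possible value of $K(3)$ in Theorem \ref{thm. criterion}(b) is $5$.

\section{Examples}\label{sec. examples}

The examples below show the role of the hypotheses in Theorems \ref{thm. criterion} and \ref{thm. size}.

\medskip
\noindent(a) Let $n\ge3$, $u\ge1$, and $d\ge u+2n$. Let $D$ consist of $d-u$ general hyperplanes through a fixed line of $\bC^n$, and of $u$ general hyperplanes. Then $u_{n-2}=u$. Condition (\ref{eq. cond}) along the line asks for order at least $k-cu-n+1$. This exceeds the degree $k-n$ if $cu<1$. So $n_c(D)=0$ for $c<1/u_{n-2}$, and the threshold in Theorem \ref{thm. size} has the right order.

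\medskip
\noindent(b) For $m\ge2$, let $D\subset\bC^5$ be given by
$$(z_1^m-x^m)(z_2^m-y^m)(z_3^m-(x+y)^m).$$
The flats $\langle z_1,x\rangle$, $\langle z_2,y\rangle$, $\langle z_3,x+y\rangle$ form an admissible family with $u(\cF)=0$. Here $D_\cF$ consists of three lines of multiplicity $m$ in a plane. For $c=k/(3m)$ we get
$$n_c(D_\cF)=k+2-3\lceil k/3\rceil.$$
So $n_c(D)=0$ whenever $k\equiv1$ modulo $3$. By Proposition \ref{prop. lift}, $n_c(D)\ne0$ for all other $k$ beyond a constant independent of $m$. Thus a single small obstruction can remove a third of the candidates.

\medskip
\noindent(c) Let $k\ge4$ and $\mu=\binom{k-1}2$. In $\bP^2$ take $k-1$ general lines, each with multiplicity $\mu$. Through each of their $\mu$ nodes add a general line with multiplicity $1$. Then $d=k\mu$. For $c=k/d=1/\mu$, the conditions (\ref{eq. cond}) say exactly that a curve of degree $k-3$ passes through the $\mu$ nodes. Such a curve would contain all the $k-1$ lines, so $n_c(D)=0$. But any $\mu-1$ of the nodes lie on a curve of degree $k-3$, by a dimension count. Hence no bound as in Theorem \ref{thm. criterion}(c) holds for non-reduced arrangements, even for $n=3$.

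\begin{thebibliography}{BMS}

\bibitem[ABL]{ABL} J. \`Alvarez Montaner, M. Blickle, G. Lyubeznik, Generators of $D$-modules in positive characteristic. Math. Res. Lett. 12 (2005), 459--473.

\bibitem[BMS]{BMS} M. Blickle, M. Musta\c{t}\u{a}, K. Smith, Discreteness and rationality of $F$-thresholds. Michigan Math. J. 57 (2008), 43--61.

\bibitem[Bu1]{Bu1} N. Budur, On Hodge spectrum and multiplier ideals. Math. Ann. 327 (2003), 257--270.

\bibitem[Bu2]{Bu2} N. Budur, Jumping numbers of hyperplane arrangements. Comm. Algebra 38 (2010), 1122--1136.

\bibitem[BS]{BS} N. Budur, M. Saito, Jumping coefficients and spectrum of a hyperplane arrangement. Math. Ann. 347 (2010), 545--579.

\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in algebraic geometry II.} Springer, Berlin, 2004.

\bibitem[Lo]{Lo} L. Lov\'asz, Flats in matroids and geometric graphs. In {\it Combinatorial surveys}, Academic Press, London, 1977, 45--86.

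\bibitem[Lu]{Lu} B. Lund, Essential dimension and the flats spanned by a point set. Combinatorica 38 (2018), 1149--1174. arXiv:1602.08002.

\bibitem[Mu]{Mu} M. Musta\c{t}\u{a}, Multiplier ideals of hyperplane arrangements. Trans. Amer. Math. Soc. 358 (2006), 5015--5023.

\bibitem[NW]{NW} N. Nisan, A. Wigderson, Lower bounds on arithmetic circuits via partial derivatives. Comput. Complexity 6 (1996/97), 217--234.

\bibitem[Te]{Te} Z. Teitler, A note on Musta\c{t}\u{a}'s computation of multiplier ideals of hyperplane arrangements. Proc. Amer. Math. Soc. 136 (2008), 1575--1579.

\bibitem[Yo]{Yo} Y. Yoon, Spectrum of hyperplane arrangements in four variables. arXiv:1211.1689.

\end{thebibliography}

\end{document}
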